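# Every word-representable graph on $n\ge 3$ vertices is $\lceil n/2\rceil$-representable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest representation number of a word-representable graph on $n$ vertices was known to lie between $\lceil n/2\rceil-1$ and $2n-4$. We prove that it is at most $\lceil n/2\rceil$. This determines it to within one. It also answers, for every even $n\ge4$, the long-standing question whether more than $\lfloor n/2\rfloor$ copies of each letter can be necessary. In addition, we bound the representation number linearly in the independence number.

## 1. Introduction

A word *represents* a graph $G$ if its letters are the vertices of $G$ and two letters alternate exactly when they are adjacent. The graph is *$k$-representable* if it has a $k$-uniform representing word, meaning one with $k$ copies of each letter. Every word-representable graph is $k$-representable for some $k$ [7]. The least such $k$ is the *representation number* $\mathcal R(G)$. Let $M(n)$ be its maximum over word-representable graphs on $n$ vertices.

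Srinivasan and Hariharasubramanian [9] characterize the graphs covered by two cliques that are word-representable, and those with $\mathcal R\le2$. They ask about graphs covered by more cliques, and about enumeration. We treat a clique as a special case of a cycle in a certain asymmetric metric. This gives a way to construct short representing words for all word-representable graphs.

### Previous results

* Halldórsson, Kitaev and Pyatkin [4] proved $\mathcal R(G)\le 2(n-\kappa)$ for non-complete $G$ with clique number $\kappa$. Hence $M(n)\le 2n-4$ for $n\ge3$. Their conference version stated the bound $n$, which the journal version replaces by this one.
* They also showed that $K_{k,k}$ minus a perfect matching, with a universal vertex added, requires $k$ copies of each letter. Hence $M(n)\ge\lceil n/2\rceil-1$.
* Whether a graph on $n\ge 4$ vertices can require more than $\lfloor n/2\rfloor$ copies is a basic open problem of the subject (see [6]). The answer is no for $n\le9$ by computation [1], and for comparability graphs by Hiraguchi's theorem on poset dimension (see [10]).
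* Better bounds are known for special classes (see, for example, [5]). In particular, $\mathcal R\le3$ for word-representable co-bipartite graphs [3].

I know of no improvement of the general upper bound since [4]. The literature is cited from memory.

### New results

**Theorem 1.** *Every word-representable graph $G$ on $n\ge3$ vertices satisfies $\mathcal R(G)\le\lceil n/2\rceil$. Consequently,*
$$\lceil n/2\rceil-1\le M(n)\le\lceil n/2\rceil .$$

This settles the open problem for even $n$. For odd $n$ it leaves one possible exceptional value, $(n+1)/2$, which I have not excluded in general.

**Theorem 2.** *Let $G$ be word-representable, with $n$ vertices, independence number $\alpha$ and clique number $\kappa$. Then:*

1. $\mathcal R(G)\le\min\{2\alpha-1,\ \lfloor3\alpha/2\rfloor+1\}$;
2. $\mathcal R(G)\le n-\kappa+1$;
3. *if $G$ is Hamiltonian, then* $\mathcal R(G)\le\lfloor n/2\rfloor$.

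Part 1 extends the co-bipartite bound $3$ to all word-representable graphs with $\alpha\le2$. The examples above show that linear growth in $\alpha$ is necessary.

**Corollary 3.** *A word-representable graph covered by $k$ cliques is $r$-representable for $r=\lfloor3k/2\rfloor+1$. Up to isomorphism, there are at most $k^{rn}$ such graphs on $n$ vertices.*

### Method and tools

In the main case we construct two representing words whose multiplicities sum to at most $n+1$. This plan is modelled on the Kimble–Trotter proof of Hiraguchi's theorem [10]. Lemma 7 is a cyclic analogue of Dilworth's theorem, in the spirit of Bessy and Thomassé [2]. Patching cycles is a standard device for the travelling salesman problem.

An acyclic orientation is *semi-transitive* if, whenever $v_0\to\dots\to v_r$ is a directed path and $v_0\to v_r$ is an arc, all arcs $v_i\to v_j$ with $0\le i<j\le r$ are present. The upper bounds use three known facts.

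* A graph is word-representable if and only if it has a semi-transitive orientation [4].
* A $k$-representable graph is $(k+1)$-representable [7].
* Assignment duality (Egerváry; see [8]): for $c:V\times V\to\mathbb Z$, the minimum of $\sum_v c(v,\sigma(v))$ over permutations $\sigma$ equals the maximum of $\sum_v(f(v)-g(v))$ over integer functions $f,g$ with $f(v)-g(u)\le c(u,v)$ for all $u,v$.

## 2. From orientations to words

Let $G$ be word-representable, with vertex set $V$ and $n\ge2$. Fix a semi-transitive orientation **with as many sources as possible**. Let $A$ be its set of sources, and put $a=|A|$ and $Q=V\setminus A$.

Write $u\le v$ if there is a directed path, possibly trivial, from $u$ to $v$. This is a partial order whose set of minimal elements is $A$. Write $u\ll v$, and call the pair *long*, if $u<v$ and $u,v$ are nonadjacent. Every nonadjacent pair is thus long or incomparable. Semi-transitivity gives
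$$u'\le u\ll v\le v'\quad\Longrightarrow\quad u'\ll v'. \tag{1}$$

Define
$$d(u,v)=\begin{cases}0&\text{if }u\le v,\\ 2&\text{if }v\ll u,\\ 1&\text{otherwise.}\end{cases}$$
For distinct $u,v$,
$$d(u,v)+d(v,u)=\begin{cases}1&\text{if $u,v$ are adjacent,}\\2&\text{otherwise.}\end{cases}\tag{2}$$

The triangle inequality $d(u,w)\le d(u,v)+d(v,w)$ holds. If the right side is $0$, this is transitivity. If it is $1$, then $u\le v$ or $v\le w$. By (1), $w\ll u$ would then force $w\ll v$ or $v\ll u$, making the right side at least $2$.

Call $h\in\mathbb Z^V$ *feasible* if $h(v)-h(u)\le d(u,v)$ for all $u,v$. For $k\geq 1$, a *$k$-run* is a sequence of feasible vectors
$$h_0\le h_1\le\dots\le h_r=h_0+k .$$
Vectors are compared coordinatewise, and integers denote constant vectors. The run *resolves* a pair $u,v$ if two of the numbers $h_i(u)-h_i(v)$ differ by at least $2$.

**Lemma 4.** *Every $k$-run yields a $k$-uniform word in which adjacent vertices alternate and resolved pairs do not. Each $h_i-h_0$ is the vector of letter counts of a prefix of this word.*

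*Proof.* Let $h\le g$ be distinct feasible vectors, and let $Z=\{v:h(v)<g(v)\}$. Say that $u\ne v$ *blocks* $v$ if $h(v)-h(u)=d(u,v)$. Since $g$ is feasible, any vertex blocking a member of $Z$ belongs to $Z$. The blocking relation has no cycle, because $d$ would vanish on every step of it. So some $v\in Z$ is unblocked, and increasing $h(v)$ by one preserves feasibility.

We can therefore refine the run into unit steps. Record the vertex increased at each step. Two letters alternate in the resulting word exactly when the difference of their prefix counts stays in an interval of length one. This holds for adjacent vertices by (2), and fails for resolved pairs. ∎

For $z\in V$ define
$$p_z(v)=-d(v,z),\qquad q_z(v)=d(z,v).$$
Both vectors are feasible by the triangle inequality. Every feasible $h$ satisfies $p_z\le h-h(z)\le q_z$.

A *cycle* will mean any cyclic sequence of distinct vertices, not necessarily a cycle of $G$. Its *steps* are its consecutive ordered pairs, and its *cost* is the sum of $d$ over its steps. A cycle of length one has the single step $(v,v)$. A *tour* is a cycle containing every vertex.

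**Lemma 5.** *If there is a tour of cost $k$, then $\mathcal R(G)\le k$.*

*Proof.* The triangle inequality gives $p_u\le p_v+d(u,v)$. Going round the tour, list the vectors $p_v$, each translated by the cost accumulated so far. This is a $k$-run. The difference $h(u)-h(v)$ equals $d(v,u)$ at $p_u$ and $-d(u,v)$ at $p_v$. By (2), every nonadjacent pair is resolved. ∎

**Lemma 6.** *Given a $k$-run and a vertex $z$, there is a $(k+1)$-run that resolves all previously resolved pairs and all nonadjacent pairs containing $z$. It agrees with the given run until coordinate $z$ first increases.*

*Proof.* Take the first $i$ with $h_i(z)<h_{i+1}(z)$, and put $b=h_i(z)$. By (2), $q_z\le p_z+2$. Hence
$$h_i\le q_z+b\le p_z+b+2\le h_{i+1}+1 .$$
Insert the two middle vectors and add $1$ to all later vectors. The old coordinate differences are preserved. By (2), the two new vectors resolve every nonadjacent pair containing $z$. ∎

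## 3. The first construction

A *good cover* is a partition of $V$ into cycles in which every step $(u,v)$ satisfies
$$d(u,v)\le1\ \text{ if }v\in A,\qquad u<v\ \text{ if }v\in Q .$$
Every cycle $C$ of a good cover meets $A$ and has cost at most $|C\cap A|$.

**Lemma 7.** *A good cover exists.*

*Proof.* Put $c(u,v)=d(u,v)$ for $u\ne v$, and $c(v,v)=1$. Let $w$ be the minimum $c$-cost of a permutation of $V$. Every step into $A$ has $c$-cost at least $1$. So if $w\le a$, the steps of an optimal permutation cost $1$ into $A$ and $0$ into $Q$, and its cycles form a good cover. We prove $w\le a$.

Take an optimal integer dual solution $f,g$. Since $f(v)-g(v)\le1$, the set $T=\{v:f(v)-g(v)=1\}$ has at least $w$ elements. Put
$$h(v)=\min_z\,\bigl(g(z)+d(z,v)\bigr),\qquad d'(u,v)=d(u,v)+h(u)-h(v).$$
Then $h\le g$ and $h$ is feasible. Thus $d'$ is nonnegative, and it satisfies the triangle inequality and (2).

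Orient each edge in the unique direction in which $d'=0$. This orientation is acyclic by the triangle inequality and (2). Suppose $v_0\to\dots\to v_r$ and $v_0\to v_r$. For $i<j$ we have $d'(v_i,v_j)=0$ and $d'(v_j,v_i)\le d'(v_r,v_0)=1$, so $v_i\to v_j$ by (2). The new orientation is therefore semi-transitive.

Let $v\in T$ and $u\ne v$, and choose $z$ attaining the minimum that defines $h(u)$. Then
$$h(u)+d(u,v)=g(z)+d(z,u)+d(u,v)\ge g(z)+c(z,v)\ge f(v)>h(v).$$
The first inequality uses (2) when $z=v$. So $d'(u,v)>0$, and every vertex of $T$ is a source of the new orientation. The choice of the original orientation gives $w\le|T|\le a$. ∎

To *patch* two disjoint cycles, choose a step $(u,u')$ of one and a step $(v,v')$ of the other, and replace them by $(u,v')$ and $(v,u')$. The result is a single cycle.

**Lemma 8.** *Let costs be given by any integer function $\gamma$ with $\gamma(u,v)+\gamma(v,u)\le2$ for $u\ne v$. Let two disjoint cycles have lengths $\ell,\ell'$ and costs at most $k,k'$. Then some patch has cost at most*
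$$k+k'+2-\frac k\ell-\frac{k'}{\ell'} .$$
*The inequality is strict if $\gamma(u,v)+\gamma(v,u)<2$ for some $u$ in the first cycle and $v$ in the second.*

*Proof.* Average over all $\ell\ell'$ patches. The retained steps contribute at most $k(1-1/\ell)+k'(1-1/\ell')$. The new steps contribute the average of $\gamma(u,v)+\gamma(v,u)$ over pairs from the two cycles. ∎

Call a positive integer upper bound on the cost of a cycle a *budget*. Since costs are integers, Lemma 8 gives two rules.

* **(P1)** Cycles with budgets $k,k'$ can be patched with budget $k+k'+1$.
* **(P2)** Suppose each cycle of a disjoint family has budget at least half its length, and one has budget more than half. Then the family can be patched into one cycle without increasing the total budget.

For (P2), start with the latter cycle and absorb the others one at a time. Its ratio of budget to length stays above $1/2$.

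Fix a good cover **with as few cycles as possible**. Call a cycle $C$ of this cover *heavy* if $|C\cap A|>|C|/2$, and *light* if $|C\cap A|<|C|/2$. Let $m$ be the number of light cycles.

**Proposition 9.**

1. *If some cycle is heavy, then $\mathcal R(G)\le a+\lceil m/2\rceil$.*
2. *In all cases, $\mathcal R(G)\le a+\lfloor m/2\rfloor+1$.*
3. *If no cycle is heavy and $G$ is connected, then $\mathcal R(G)\le\lceil n/2\rceil$.*

*Proof.* Pair the light cycles, leaving one over if $m$ is odd. Light cycles have length at least three, so their costs are positive. By (P1), applied with exact costs, each pair has steps $(u,u')$ and $(v,v')$ with
$$d(u,v')+d(v,u')-d(u,u')-d(v,v')\le1. \tag{3}$$
Select these steps, and select any step of the leftover cycle.

Contract each light cycle to a *node*. If its selected step is $(v,v')$, the node has *entry* $v'$ and *exit* $v$. Every vertex outside the light cycles is also a node, and is its own entry and exit. For a node $N$ with exit $u$ and a node $N'$ with entry $v'$ and exit $v$, put
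$$\gamma(N,N')=d(u,v')-d(v,v')\le d(u,v).$$
Lemma 8 therefore applies to $\gamma$.

A cycle through all nodes expands to a tour: traverse each light cycle from its entry to its exit. The cost of this tour is the $\gamma$-cost of the node cycle plus the costs of the light cycles.

The nodes are partitioned into the following cycles:

* each non-light cycle $C$, with budget $|C\cap A|$;
* a cycle of length two for each pair of light cycles, with budget $1$ by (3);
* if $m$ is odd, a cycle of length one, with budget $1$.

Each budget is at least half the length. If there is a heavy cycle or $m$ is odd, (P2) gives a tour of cost at most $a+\lceil m/2\rceil$. Otherwise, first raise one budget by $1$. Lemma 5 now proves parts 1 and 2.

For part 3, return to the original cycles and give each the budget $\lfloor|C|/2\rfloor$. Patch the odd cycles in pairs using (P1). Every even cycle now has budget half its length.

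If $n$ is odd, one odd cycle remains. Raise its budget by $1$ and apply (P2), obtaining a tour of cost at most $(n+1)/2$.

If $n$ is even, then as long as several cycles remain, two of them are joined by an edge of $G$. By (2) and the strict case of Lemma 8, they can be patched without increasing the total budget. We obtain a tour of cost at most $n/2$. ∎

The light cycles contribute the extra term $\lceil m/2\rceil$ in part 1. They also force a pattern in $Q$, from which the second construction will save exactly that amount.

**Lemma 10.** *There are distinct vertices $x_1,y_1,\dots,x_m,y_m\in Q$ such that*
$$x_i<y_i\ \text{ for all }i,\qquad x_j\not\le y_i\ \text{ whenever }i<j. \tag{4}$$

*Proof.* Each light cycle has a step $(x_i,y_i)$ with both ends in $Q$, and then $x_i<y_i$. For $i\ne j$, draw an arrow $i\to j$ if $x_i<y_j$.

Suppose these arrows contain a directed cycle. For each arrow $i\to j$ on it, replace the step $(x_i,y_i)$ by $(x_i,y_j)$. This merges the corresponding light cycles and gives a good cover with fewer cycles, a contradiction. So the arrows are acyclic, and a topological ordering gives (4). ∎

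## 4. The second construction

**Proposition 11.** *Suppose $Q\ne\emptyset$, and let $2m\geq 0$ distinct vertices of $Q$ satisfy (4). Then*
$$\mathcal R(G)\le n-a-\lceil m/2\rceil+1 .$$

Lemma 6 deals with one vertex of $Q$ at cost one. We will deal with four of the vertices in (4) at cost three.

### 4.1 States and blocks

Write
$${\downarrow}v=\{u:u\le v\},\quad {\uparrow}v=\{u:v\le u\},\quad {\Downarrow}v=\{u:u\ll v\},\quad {\Uparrow}v=\{u:v\ll u\}.$$
By (1), ${\Downarrow}v$ is a down-set and ${\Uparrow}v$ is an up-set. Every subset of $A$ is a down-set.

A *state* is a pair $(D,U)$, where $D$ is a down-set, $U$ is an up-set, and $u\ll v$ for all $u\in D$ and $v\in U$. Its vector $\mathbf 1_D-\mathbf 1_U$ is feasible, directly from the definition of $d$.

A *block* is a sequence of states in which $D$ weakly increases and $U$ weakly decreases. A block *may follow* another if its first $U$ is disjoint from the last $D$ of the other.

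Suppose a list of $k$ blocks starts with the state $(\emptyset,\emptyset)$, and each block may follow its predecessor. Number the blocks $0,\dots,k-1$, add $s$ to the vectors of block $s$, and append the constant vector $k$. The result is a $k$-run.

A state *covers* a long pair $u\ll v$ if $u\in D$ and $v\in U$. Such a pair is resolved, by comparison with the initial zero vector. A state *separates* an ordered incomparable pair $(u,v)$ if $u\in D$ and $v\notin D$. An incomparable pair separated in both orders is resolved.

We use three kinds of block. In each case, (1) shows that the displayed sequence is a block.

**Vertex blocks.** For a vertex $z$, let
$$B(z):\quad({\Downarrow}z,{\uparrow}z),\ \ ({\downarrow}z,{\Uparrow}z).$$
This covers all long pairs containing $z$ and separates all incomparable pairs $(z,v)$. If $x\ll y$, then the concatenation $B(x)B(y)$ is a single block.

**Chain blocks.** For a down-set $S\subseteq{\Downarrow}y_i$, let
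$$B_i(S):\quad({\Downarrow}x_i,{\uparrow}x_i),\ \ \bigl(S\cup({\downarrow}x_i\cap{\Downarrow}y_i),{\uparrow}y_i\bigr),\ \ \bigl(S\cup{\downarrow}x_i,\ {\Uparrow}x_i\cap{\uparrow}y_i\bigr),\ \ ({\downarrow}y_i,{\Uparrow}y_i).$$
This separates all incomparable pairs $(y_i,v)$, and all incomparable pairs $(x_i,v)$ with $v\notin S$. It covers:

* every long pair $u\ll x_i$ and every long pair $y_i\ll v$;
* every long pair $u\ll y_i$ with $u\in S$ or $u\le x_i$;
* every long pair $x_i\ll v$ with $y_i\le v$.

**Shared blocks.** For $i\ne j$ and a down-set $L\subseteq{\Downarrow}y_i$, let
$$X_{ij}(L):\quad(L\cap{\Downarrow}y_j,\ {\uparrow}y_i\cup{\uparrow}y_j),\ \ (L,{\uparrow}y_i),\ \ (L\cup{\downarrow}x_j,\emptyset).$$

Our list will consist of an opening block, followed by groups of blocks numbered $1,\dots,m$. Some groups may be empty.

### 4.2 The opening block

**If $m$ is even**, put $A^*=A$ and $I=\{1,\dots,m\}$. The opening block is
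$$(\emptyset,\emptyset),\ \ (A,\emptyset).$$
Regard $A$ as a single *class*.

**If $m$ is odd**, first replace $x_1$ by a minimal element of $Q$ that is below or equal to it. By (4), this element is none of the other selected vertices, and (4) remains true. Every directed path ending at $x_1$ now has at most one arc, so ${\Downarrow}x_1=\emptyset$. Put
$$A^*=A\cup\{x_1\},\qquad I=\{2,\dots,m\},\qquad K=(A\cap{\Downarrow}y_1)\setminus{\downarrow}x_1 .$$
The *classes* are $K$ and $A\setminus K$. The opening block is
$$(\emptyset,\emptyset),\ \ (A\setminus K,\emptyset),\ \ (A^*\setminus K,\emptyset),\ \ (A^*,\emptyset).$$
In group 1 put the block $B_1({\Downarrow}y_1)$, with its first state replaced by $(K,{\uparrow}y_1)$.

For either parity, $A^*$ is a down-set, $|I|$ is even, and the following holds.

> **(O)** Every incomparable pair $(u,v)$ with $u\in A^*$ is separated, unless $u,v$ lie in the same class.

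This is clear for even $m$. For odd $m$, the opening block deals with $u\in A\setminus K$, and the state $(K,{\uparrow}y_1)$ deals with $u\in K$. Now let $u=x_1$. If $v\in Q\cup K$, use the state $(A^*\setminus K,\emptyset)$. Otherwise $v\in A\setminus K$ and $v\not\le x_1$. Then $v\notin{\Downarrow}y_1$, so the block in group 1 separates $(x_1,v)$.

### 4.3 Three blocks for every two indices

Call indices $i<j$ in $I$ *crossed* if
$$x_i\ll y_j,\qquad x_i\not\le x_j,\qquad y_i\not\le y_j .$$
Choose a maximal family of disjoint crossed pairs. For each chosen pair, leave group $j$ empty and let group $i$ consist of the three blocks
$$B(x_j),\qquad B(x_i)B(y_j),\qquad B(y_i).$$
The two non-relations say precisely that these blocks may follow one another.

Put $F_i=A^*\cap{\Downarrow}y_i$. Pair the remaining indices of $I$. If $m$ is odd, do this so that at most one pair has $x_1$ in exactly one of its two sets $F_i,F_j$. For each remaining pair $\{i,j\}$, we will choose a chain block for $i$, a chain block for $j$, and one further block, with this property:

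> **(C)** They separate all incomparable pairs whose first vertex is $x_i,y_i,x_j$ or $y_j$. They cover all long pairs from $A^*$ to $y_i$ or $y_j$.

We use the following observation, which does not assume $i<j$. Suppose that
$$F_i\setminus{\downarrow}x_i\subseteq L\subseteq F_i,\qquad L\text{ and }F_j\setminus L\text{ are down-sets}. \tag{5}$$
Then $X_{ij}(L)$, $B_i(\emptyset)$ and $B_j(F_j\setminus L)$ satisfy (C). Indeed:

* An incomparable pair $(x_j,v)$ is separated by $X_{ij}(L)$ if $v\notin L$, and by $B_j(F_j\setminus L)$ if $v\in L$. The other required separations come from the chain blocks.
* A long pair from $L$ to $y_i$ or $y_j$ is covered by $X_{ij}(L)$.
* A long pair from $A^*\setminus L$ to $y_i$ starts in ${\downarrow}x_i$, and one to $y_j$ starts in $F_j\setminus L$. The chain blocks cover both kinds.

Now let $i<j$ be a remaining pair. There are four cases.

**Case 1: $x_i<x_j$.** Put $B_i(F_i)$ in group $i$. In group $j$, put $B_j(F_j)$ followed by the block
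$$({\downarrow}x_i,\emptyset),\ \ ({\downarrow}x_j,\emptyset).$$
This last block may follow any block. It separates all incomparable pairs starting at $x_i$ or $x_j$, so (C) holds.

**Case 2: $x_i\not<x_j$ and $F_j\setminus F_i\subseteq A$.** Take $L=F_i$, which satisfies (5). In group $i$, put $X_{ij}(L)$ followed by $B_i(\emptyset)$. This is allowed because the down-set $L\cup{\downarrow}x_j$ does not contain $x_i$. Put $B_j(F_j\setminus L)$ in group $j$.

If neither case applies, then $m$ is odd, $x_i\not<x_j$, and $x_1\in F_j\setminus F_i$. This happens for at most one pair, which falls under Case 3 or Case 4.

**Case 3: in addition, $x_1<x_i$.** Take $L=F_i\setminus{\downarrow}x_1$. This is a subset of $A$ containing $F_i\setminus{\downarrow}x_i$. The set $F_j\setminus L$ lies in $A^*$ and contains ${\downarrow}x_1$, so it is a down-set. Thus (5) holds. Place the blocks as in Case 2.

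**Case 4: in addition, $x_1\not<x_i$.** Here $F_i\setminus F_j\subseteq A$, so (5) holds with $i,j$ exchanged and $L=F_j$. Put $B_i(F_i\setminus F_j)$ in group $i$ and $B_j(\emptyset)$ in group $j$. Put $X_{ji}(F_j)$ at the front of group 1.

In this last case, the block already in group 1 has first up-set ${\uparrow}y_1$. It may follow $X_{ji}(F_j)$ because $y_1\notin F_j\cup{\downarrow}x_i$: the relation $y_1\le x_i$ would imply $x_1<x_i$.

### 4.4 Verification

**The blocks form a run.** We have checked the transitions within groups. The last down-set of a nonempty group $i$ lies in ${\downarrow}y_i$. Its first up-set lies in $\bigcup_{j\ge i}{\uparrow}x_j$. By (4), all transitions between groups are allowed.

The opening block ends with the down-set $A^*$. The first up-set after it, if there is one, is a union of sets ${\uparrow}z$ with $z\notin A^*$. So that transition is also allowed.

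The number of blocks is $1+3m/2$ for even $m$, and $2+3(m-1)/2$ for odd $m$. In both cases it is
$$2m-\lceil m/2\rceil+1. \tag{6}$$

**The run resolves the required pairs.** Let $W=A\cup\{x_1,y_1,\dots,x_m,y_m\}$. We claim that every nonadjacent pair in $W$ is resolved, except possibly pairs within one class.

For incomparable pairs, this follows from (O), (C), the vertex blocks of the chosen crossed pairs, and the block containing $({\downarrow}y_1,{\Uparrow}y_1)$ when $m$ is odd.

Consider a long pair $u\ll v$ in $W$, and note that $v\notin A^*$. If either end belongs to a chosen crossed pair, a vertex block covers it. Assume otherwise. If $v$ is some $x_j$ or $u$ is some $y_i$, a chain block covers it. If $m$ is odd and $v=y_1$, the chain block in group 1 covers it.

We may therefore assume that $v=y_j$ for a remaining index $j\in I$. If $u\in A^*$, apply (C). Otherwise $u=x_i$ for a remaining index $i\in I$, and $i\le j$ by (4). Maximality of the family of crossed pairs gives $x_i\le x_j$ or $y_i\le y_j$; this is trivial when $i=j$. In the first case the chain block for $j$ covers the pair. In the second case the chain block for $i$ does. This proves the claim.

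**Completing the word.** Apply Lemma 6 to each of the $n-a-2m$ vertices outside $W$. This leaves the opening block intact. By (6), we obtain a $k$-run with
$$k=n-a-\lceil m/2\rceil+1.$$
Since $Q\ne\emptyset$ and $|Q|\ge2m$, we have $k\ge2$.

Lemma 4 gives a $k$-uniform word that is correct on all pairs, except possibly those within one class. For even $m$, the word begins with a permutation of $A$. For odd $m$, it begins with a permutation of $A\setminus K$, then $x_1$, then a permutation of $K$.

Reorder each of these initial permutations so that its letters appear in the reverse order of their second occurrences. This affects only pairs within a class, and all such pairs are nonadjacent. The restriction of the word to any such pair now begins with $t\,t'\,t'$, so the pair does not alternate. The word represents $G$, proving Proposition 11. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** First let $G$ be connected with $n\ge2$, so that $Q\ne\emptyset$. Take the good cover fixed in Section 3. If no cycle is heavy, Proposition 9(3) gives the bound. Otherwise Proposition 9(1), Lemma 10 and Proposition 11 give
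$$2\mathcal R(G)\le\bigl(a+\lceil m/2\rceil\bigr)+\bigl(n-a-\lceil m/2\rceil+1\bigr)=n+1 .$$
Hence $\mathcal R(G)\le\lceil n/2\rceil$.

If $G$ is disconnected and $n\ge3$, put $k=\lceil n/2\rceil\ge2$. Every component has a $k$-uniform representing word, and the concatenation of these words represents $G$. The lower bound on $M(n)$ is the one from [4] quoted in the introduction. ∎

**Proof of Theorem 2.** The case $n=1$ is trivial, so let $n\ge2$.

1. The set $A$ is independent and meets every cycle of a good cover, so $m\le a\le\alpha$. Proposition 9(2) gives $\mathcal R(G)\le\lfloor3\alpha/2\rfloor+1$. The cover has at most $a$ cycles and total budget $a$, so (P1) and Lemma 5 also give $\mathcal R(G)\le2a-1\le2\alpha-1$.
2. Start with the $1$-run consisting of the constant vectors $0$ and $1$. Apply Lemma 6 to every vertex outside a maximum clique, and then apply Lemma 4.
3. By (2), the two directions of a Hamiltonian cycle of $G$ are tours whose costs sum to $n$. Apply Lemma 5 to the cheaper one. ∎

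**Proof of Corollary 3.** Since $\alpha\le k$, Theorem 2 gives an $r$-uniform representing word. Partition the vertices into at most $k$ cliques. The restriction of the word to each clique is one permutation repeated $r$ times. So the sequence recording the clique of each letter determines the word up to renaming vertices. There are at most $k^{rn}$ such sequences. ∎
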